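# Straightening right fibrations by décalage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boavida de Brito proved that, for a simplicially enriched or internal category, the Grothendieck construction is a Quillen equivalence between presheaves and right fibrations over the nerve $B$. We give a direct proof. For a right fibration $X\to B$, take the diagonal in $n$ of

$$X_m\longleftarrow X_{n+1+m}\longrightarrow X_n\times_{B_n}B_{n+1+m}.$$

The left map becomes a homotopy equivalence by an explicit formula. The right map is already a weak equivalence before taking the diagonal. The right-hand term becomes the Grothendieck construction of a strict presheaf. No Yoneda lemma for fibrations and no reduction to representables is needed. The proof covers every internal category for which the projective model structure exists, and also gives the version for Cartesian fibrations.

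## 1. Introduction

### 1.1 Setting

A *space* is a simplicial set, and $\mathcal S$ is the category of spaces. Formulas involving elements of a space refer to simplices of any fixed dimension.

Let $C$ be a category internal to $\mathcal S$, and let $B=NC$ be its nerve. Thus $B_m$ is the space of strings $c_0\leftarrow\cdots\leftarrow c_m$. Simplicially enriched categories are the case where $B_0$ is discrete. For a simplicial space $Y$, let $v\colon Y_m\to Y_0$ be restriction to the vertex $0$. In particular, $t=v\colon B_1\to B_0$ is the target map.

A *presheaf* on $C$ is a space $F$ over $B_0$ with a unital, associative action

$$F\times_{B_0}B_1\to F,\qquad (x,\;c_0\xleftarrow{f}c_1)\mapsto x\cdot f,$$

where $x$ lies over $c_0$ and $x\cdot f$ lies over $c_1$. For enriched $C$, this is a simplicial functor $C^{op}\to\mathcal S$, recorded as $F=\coprod_cF(c)$.

Let $\mathcal P$ be the category of presheaves, and $\mathcal M$ the category of simplicial spaces over $B$. An *equivalence* in $\mathcal P$ is a weak equivalence of underlying spaces. An *equivalence* in $\mathcal M$ is a levelwise weak equivalence. The *Grothendieck construction* $G\colon\mathcal P\to\mathcal M$ is the nerve of the category of elements:

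$$(GF)_m=F\times_{B_0}B_m.$$

The face $d_0$ uses the action. The other faces and the degeneracies act only on $B_m$.

A map of spaces $K'\to K$ is *sharp* if the pullback functor $\mathcal S_{/K}\to\mathcal S_{/K'}$ preserves weak equivalences. This notion is due to Hopkins and Rezk [Re98].

**Standing hypothesis.** The target map $t$ is sharp.

This holds if $t$ is a Kan fibration, by right properness of $\mathcal S$. It also holds for every enriched category, since finite products and arbitrary coproducts of spaces preserve weak equivalences. These are the two cases treated in [BdB].

An object $p\colon X\to B$ of $\mathcal M$ is a *right fibration* if

$$(v,p)\colon X_m\longrightarrow X_0\times_{B_0}B_m \tag{$R_m$}$$

is a weak equivalence for every $m$. Lemma 3 checks that this agrees with the definition in [BdB]. For $X=GF$, these maps are isomorphisms.

### 1.2 The theorems

In the *projective model structure* on $\mathcal P$, weak equivalences and fibrations are those of the underlying spaces.

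The category $\mathcal M$ has a projective and an injective levelwise model structure. Each has a left Bousfield localization, the *right fibration model structure*, whose fibrant objects are the previously fibrant objects that are right fibrations.

**Theorem A.** *Give $\mathcal P$ the projective model structure. The functor $G$ has simplicial left and right adjoints. It is a right Quillen equivalence to the projective right fibration model structure on $\mathcal M$, and a left Quillen equivalence to the injective one.*

**Theorem B.** *Applied degreewise, $G$ is a right Quillen equivalence from presheaves of complete Segal spaces on $C$, with the projective model structure, to bisimplicial spaces over $B$, with the Cartesian fibration model structure. The model structures and the adjunction are enriched over Rezk's model category of complete Segal spaces. In this sense it is an equivalence of $(\infty,2)$-categories.*

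The model structures in Theorem B are recalled in §4. These statements contain Theorems A and B of [BdB], including the internal version in [BdB, §1.9].

### 1.3 Previous proofs

Boavida de Brito's proof begins with a Yoneda lemma for right fibrations of Segal spaces, in a parametrized form when $C$ is internal. It then resolves a cofibrant object by representables, commutes both adjoints with the realization of this resolution, and applies the Yoneda lemma to the derived unit.

Boavida de Brito and Moerdijk [BM] prove an operadic version by the same method. Rasekh gives Quillen equivalences in both directions for ordinary categories [Ra17] and treats enriched generalizations [Ra21]. Nuiten [Nu] uses Boavida de Brito's theorem as an input to straightening for higher categories.

The quasi-categorical analogue is due to Lurie [Lu], with later proofs by Heuts and Moerdijk [HM1, HM2], Stevenson [St], and Hebestreit, Heuts and Ruit [HHR]. The last of these shows that unstraightening preserves homotopy colimits and then reduces to the representable case. We do not reprove the quasi-categorical statement here.

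The argument closest to ours is that of [HM1], for ordinary categories. It constructs an explicit inverse functor and compares the two composites with the identity, using skeletal induction, left anodyne maps and a space of "ladders". Cavallo, Riehl and Sattler [CRS] recently extended those functors to simplicial objects in an $\infty$-topos. They also work over ordinary categories and reduce to statements about left anodyne maps.

### 1.4 What is new

The constructions we use are known. Our inverse functor $\mathrm{St}$ is a bar construction. It appears in [BdB, §1.8] as a description of the left adjoint of $G$, and its discrete analogue is the rectification functor of [HM1]. The spaces $X_n\times_{B_n}B_{n+1+m}$ occur in [HM1, §5] and [BdB, §5]. The total décalage $X_{n+1+m}$ and its contraction are classical [Il].

What is new, to my knowledge, is to prove the theorem by comparing $X$ with $G\,\mathrm{St}X$ through the total décalage of $X$ itself. This has three effects.

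1. Both comparison maps are *levelwise* equivalences. One never has to recognize a weak equivalence of the localized model structure.
2. Both main steps of the earlier proof disappear: the Yoneda lemma and the reduction to representables. They are not replaced by anodyne extensions, descent, or Quillen's Theorem B. The argument in §2 uses no fibrant or cofibrant replacement.
3. Enriched and internal categories are treated together, under an optimal hypothesis. By Lemma 2, $t$ is sharp exactly when the projective model structure exists.

Section 2 contains the whole argument. Sections 3 and 4 set up the model structures and translate the result into that language. No result of [BdB] is used.

## 2. The zigzag

For a simplicial space $Z$, let $|Z|$ be its diagonal, whose $k$-simplices are the $k$-simplices of $Z_k$. We use one theorem of homotopy theory.

**Diagonal lemma** [GJ, Ch. IV, §1]. *If $Z_n\to Z'_n$ is a weak equivalence for all $n$, then so is $|Z|\to|Z'|$.*

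Sharp maps are closed under composition and base change, directly from the definition. The map $d_m\colon B_m\to B_{m-1}$ is a base change of $t$. Hence:

$$\text{restriction to the vertices }0,\dots,n\text{ is a sharp map }B_l\to B_n\quad(l\ge n). \tag{1}$$

In particular, $G$ preserves equivalences, and being a right fibration is invariant under equivalences.

**Theorem 1.** *There are equivalence-preserving functors $\mathrm{St}\colon\mathcal M\to\mathcal P$ and $D\colon\mathcal M\to\mathcal M$, and natural maps*

$$X\xleftarrow{\ \lambda\ }DX\xrightarrow{\ \rho\ }G\,\mathrm{St}X,\qquad \varepsilon\colon \mathrm{St}\,GF\to F,$$

*such that $\lambda$ and $\varepsilon$ are always equivalences, and $\rho$ is an equivalence when $X$ is a right fibration.*

**Proof.** *Construction.* The ordinal sum $[n]\star[m]=[n+1+m]$ is functorial in both variables. It contains $[n]$ as its front face and $[m]$ as its back face. For $p\colon X\to B$, we therefore have maps

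$$X_m\xleftarrow{\ \mathrm{back}\ }X_{n+1+m}\xrightarrow{\ (\mathrm{front},\,p)\ }X_n\times_{B_n}B_{n+1+m}, \tag{2}$$

natural in $[n]$, $[m]$ and $X$. They lie over $B_m$, by way of the back face.

For $m=0$, the right-hand term is the space of pairs $(x,\;c_n\xleftarrow{g}c)$, where $x\in X_n$ lies over $c_0\leftarrow\cdots\leftarrow c_n$. This is a presheaf: the pair lies over $c$, and $(x,g)\cdot f=(x,gf)$. The simplicial operators in $n$ change $g$ only by postcomposition, so they commute with the action.

The diagonal commutes with fibre products. Therefore

$$\mathrm{St}X=\bigl|\,n\mapsto X_n\times_{B_n}B_{n+1}\,\bigr|$$

is a presheaf. Since concatenation of strings identifies $B_{n+1}\times_{B_0}B_m$ with $B_{n+1+m}$, we also have, naturally in $[m]$,

$$(G\,\mathrm{St}X)_m=\bigl|\,n\mapsto X_n\times_{B_n}B_{n+1+m}\,\bigr|.$$

Put $(DX)_m=|\,n\mapsto X_{n+1+m}\,|$, and let $\lambda$ and $\rho$ be the diagonals of the maps in (2). By (1) and the diagonal lemma, $\mathrm{St}$ and $D$ preserve equivalences.

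*The map $\lambda$.* Fix $m$. A $k$-simplex of $(DX)_m$ is a $k$-simplex $x$ of $X_{k+1+m}$. The retractions $[k]\star[m]\to[m]$ that collapse $[k]$ to $0$ define a section $\sigma$ of $\lambda_m\colon(DX)_m\to X_m$.

For $\tau\colon[k]\to[1]$, define an order-preserving self-map of $[k+1+m]$ by

$$h_\tau(i)=\begin{cases}k+1&\text{if }i\le k\text{ and }\tau(i)=1,\\ i&\text{otherwise.}\end{cases}$$

For $\alpha\colon[l]\to[k]$, we have $h_\tau\circ(\alpha\star\mathrm{id})=(\alpha\star\mathrm{id})\circ h_{\tau\alpha}$. Thus $(x,\tau)\mapsto h_\tau^*x$ is a map of spaces $(DX)_m\times\Delta^1\to(DX)_m$. It is the identity at $\tau=0$ and $\sigma\lambda_m$ at $\tau=1$. So $\lambda_m$ is a homotopy equivalence.

*The map $\rho$.* Let $X$ be a right fibration, and consider

$$X_{n+1+m}\longrightarrow X_n\times_{B_n}B_{n+1+m}\longrightarrow X_0\times_{B_0}B_{n+1+m}. \tag{3}$$

The composite is the weak equivalence $(R_{n+1+m})$. The second map is the pullback of $(R_n)$ along $B_{n+1+m}\to B_n$, so it is a weak equivalence by (1). Hence the first map is a weak equivalence. By the diagonal lemma, $\rho$ is an equivalence.

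*The map $\varepsilon$.* If $X=GF$, the composite and the second map in (3) are isomorphisms. So $\rho$ is an isomorphism, and $\lambda\rho^{-1}\colon G\,\mathrm{St}\,GF\to GF$ is an equivalence over $B$. Let $\varepsilon$ be its component in degree $0$. This is a map of presheaves, because the action on a presheaf is the face map $d_0$ of its Grothendieck construction. ∎

Write $\operatorname{Ho}\mathcal P$ and $\operatorname{Ho}\mathcal M$ for the localizations at the equivalences. The functors and natural maps of Theorem 1 descend to them, which gives the following.

**Corollary.** *The functor $G$ induces an equivalence from $\operatorname{Ho}\mathcal P$ to the full subcategory of $\operatorname{Ho}\mathcal M$ spanned by the right fibrations. Its inverse is induced by $\mathrm{St}$.*

## 3. Proof of Theorem A

### 3.1 General facts about model categories

We use the following standard results.

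**(M1)** Let $T$ be a monad on a left proper combinatorial model category $\mathcal E$. Suppose that $T$ preserves colimits, cofibrations and trivial cofibrations. Then $T$-algebras form a left proper combinatorial model category, with weak equivalences and fibrations created in $\mathcal E$. The forgetful functor preserves limits, colimits and cofibrations. This is Kan's transfer theorem [Hi, 11.3.2], in the case where colimits of algebras are computed in $\mathcal E$.

**(M2)** A left proper combinatorial simplicial model category $\mathcal E$ has a simplicial left Bousfield localization $\mathcal E'$ at any set of maps. Its cofibrations are unchanged, and its fibrant objects are the local objects that are fibrant in $\mathcal E$ [Lu, A.3.7.3]. Between such objects, the two structures have the same weak equivalences and the same fibrations [Hi, 3.2.13, 3.3.16]. The functor $\operatorname{Ho}\mathcal E\to\operatorname{Ho}\mathcal E'$ restricts to an equivalence on the full subcategory of local objects.

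**(M3)** A cofibration is trivial if it has the left lifting property against all fibrations between fibrant objects. Hence a right adjoint is right Quillen if it preserves trivial fibrations and sends fibrations between fibrant objects to fibrations [JT, 7.14, 7.15].

**(M4)** A Quillen adjunction is a Quillen equivalence if either total derived functor is an equivalence [Hov, 1.3.13].

### 3.2 The model structures

For fibrations $t$, the existence statement in the next lemma is due to Horel [Hor, 6.4].

**Lemma 2.** *For an arbitrary internal category $C$, the projective model structure on $\mathcal P$ exists if and only if $t$ is sharp. It is then simplicial, and its cofibrations are monomorphisms.*

**Proof.** Presheaves are the algebras for the monad $TK=K\times_{B_0}B_1$ on $\mathcal S_{/B_0}$, where $TK$ lies over $B_0$ by the source map. This monad preserves colimits and monomorphisms. It preserves weak equivalences exactly when $t$ is sharp. In that case (M1) applies. The structure is simplicial because tensors and cotensors are computed in $\mathcal S_{/B_0}$.

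Conversely, suppose the structure exists. The free presheaf functor is then left Quillen. Every object of $\mathcal S_{/B_0}$ is cofibrant, so $T$ preserves weak equivalences by Ken Brown's lemma. ∎

In [BdB], a right fibration is a Segal space $X$ over $B$ for which the square formed by $d_1\colon X_1\to X_0$ and $d_1\colon B_1\to B_0$ is homotopy cartesian. The comparison with our definition is also noted there.

**Lemma 3.** *The nerve $B$ is a Segal space, and the two definitions of right fibration agree.*

**Proof.** For a simplicial space $Y$, write $e_m^Y$ for the arrow $d_m\colon Y_m\to Y_{m-1}$. Restriction to the last edge gives a commutative square $e_m^Y\to e_1^Y$. By induction on $m$, the Segal condition says that all these squares are homotopy cartesian.

Pullbacks along sharp maps are homotopy pullbacks, as one sees by factoring the other map into a weak equivalence and a fibration. Hence $B$ is Segal. By (1) and the pasting law, all the maps $(R_m)$ are weak equivalences if and only if all the squares $e_m^X\to e_m^B$ are homotopy cartesian.

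Both definitions require $e_1^X\to e_1^B$ to be homotopy cartesian, so assume this. The composites

$$e_m^X\to e_m^B\to e_1^B\qquad\text{and}\qquad e_m^X\to e_1^X\to e_1^B$$

agree, and in each the second square is homotopy cartesian. By pasting, $e_m^X\to e_m^B$ is homotopy cartesian if and only if $e_m^X\to e_1^X$ is. ∎

For a vertex $b$ of $B_m$, let $\Delta[m]_b\in\mathcal M$ be the corresponding representable simplicial space over $B$. It is cofibrant, and $\operatorname{Map}_B(\Delta[m]_b,X)$ is the fibre $X_b$ of $X_m\to B_m$.

The right fibration model structure is obtained from (M2) by localizing at the maps $\Delta[0]_{vb}\to\Delta[m]_b$. Indeed, for fibrant $X$, the map $(R_m)$ is a map between Kan fibrations over $B_m$. It is therefore a weak equivalence exactly when all the maps $X_b\to X_{vb}$ are. So the local objects are precisely the right fibrations.

### 3.3 Conclusion

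In degree $m$, the functor $G$ is pullback along $v\colon B_m\to B_0$. It therefore preserves limits, colimits, tensors and cotensors. Both categories are locally presentable, so $G$ has simplicial left and right adjoints.

The functor $G$ sends cofibrations to monomorphisms and preserves equivalences. So it is left Quillen to the injective right fibration structure.

It sends fibrations to levelwise fibrations and trivial fibrations to levelwise trivial fibrations, and every $GF$ is a right fibration. By (M2) and (M3), it is right Quillen to the projective right fibration structure.

In either case, write $\mathcal M'$ for the localized structure. Since $G$ preserves all equivalences, its total derived functor is

$$\operatorname{Ho}\mathcal P\xrightarrow{\ G\ }\{\text{right fibrations in }\operatorname{Ho}\mathcal M\}\longrightarrow\operatorname{Ho}\mathcal M'.$$

The first functor is an equivalence by the Corollary, and the second by (M2). Theorem A follows from (M4). ∎

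## 4. Proof of Theorem B

Theorem 1 is natural, so it applies to simplicial diagrams of presheaves. This is the only input specific to $G$ that we need beyond its formula.

### 4.1 The model structures

Let $\mathcal V$ be the category of simplicial spaces with the Reedy structure, whose cofibrations are the monomorphisms. Let $\mathcal V'$ be its complete Segal space localization. It is obtained by inverting *Rezk's maps*: the spine inclusions and $\Delta[0]\to E$, where $E$ is the nerve of the free isomorphism. Both model structures are cartesian closed [Re01, §2.5 and Theorem 7.2]. We regard spaces as constant objects of $\mathcal V$.

Let $s\mathcal P$ and $s\mathcal M$ be the categories of simplicial objects in $\mathcal P$ and $\mathcal M$, with new simplicial index $j$. An object $F$ of $s\mathcal P$ has an underlying object in $\mathcal V_{/B_0}$. An object $X$ of $s\mathcal M$ is a bisimplicial space over $B$, with rows $X_m=X_{m,\bullet}\in\mathcal V_{/B_m}$.

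Give both categories the weak equivalences and fibrations created in these slices of $\mathcal V$. The model structures exist by (M1), applied to the monads

$$Y\mapsto Y\times_{B_0}B_1\qquad\text{and}\qquad (Y_m)_m\mapsto\Bigl(\coprod_{[m]\to[l]}Y_l\Bigr)_m.$$

Tensors and cotensors with objects of $\mathcal V$ are computed in the slices, so both are $\mathcal V$-model categories. As in §3.3, $G$ preserves limits, colimits, cotensors, fibrations and equivalences. It is thus the right adjoint in a $\mathcal V$-enriched Quillen adjunction.

For vertices $c$ of $B_0$ and $b$ of $B_m$, the fibres $F_c$ and $X_b$ are now objects of $\mathcal V$. Taking a fibre is a right Quillen functor. A map between fibrant objects is an equivalence exactly when it is one on every fibre. We make two definitions.

- An object $F\in s\mathcal P$ is *good* if it is fibrant and every $F_c$ is a complete Segal space.
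- An object $X\in s\mathcal M$ is *good* if it is fibrant, every $X_b$ is a complete Segal space, and every $X_{\bullet,j}\to B$ is a right fibration.

The last condition says that every $X_b\to X_{vb}$ is a levelwise equivalence.

The good objects are the fibrant objects of left Bousfield localizations. Indeed, the fibre functors are represented over $\mathcal V$ by cofibrant objects, namely the free presheaf on $c$ and $\Delta[m]_b$. Localize at the tensors of these objects with Rezk's maps. In $s\mathcal M$, also localize at the tensors of $\Delta[0]_{vb}\to\Delta[m]_b$ with the representables $\Delta[j]\in\mathcal V$.

These are the model structures of Theorem B. For enriched $C$, the first has the same cofibrations and fibrant objects as the projective structure on $\operatorname{Fun}(C^{op},\mathcal V')$, so it is that structure. For internal $C$, we take it as the definition.

The second is the Cartesian fibration structure of [BdB, §3.1], with the underlying structure taken projective in $m$. There the rows $X_m$, rather than their fibres, are required to be complete Segal up to levelwise equivalence. To see that this is the same condition, let $U\to W$ be one of Rezk's maps. Both $|U|$ and $|W|$ are contractible, and $B_m$ is constant, so

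$$\mathbb R\operatorname{Map}(W,B_m)\simeq B_m\simeq\mathbb R\operatorname{Map}(U,B_m).$$

Hence $\mathbb R\operatorname{Map}(W,X_m)\to\mathbb R\operatorname{Map}(U,X_m)$ is a weak equivalence exactly when it is one on the homotopy fibres over every $b$. The map on those fibres is $\mathbb R\operatorname{Map}(W,X_b)\to\mathbb R\operatorname{Map}(U,X_b)$.

### 4.2 The equivalence

Apply Theorem 1 in each degree $j$. It shows that, before localization, $G\colon\operatorname{Ho}s\mathcal P\to\operatorname{Ho}s\mathcal M$ is fully faithful. Its essential image consists of those $X$ for which every $X_{\bullet,j}$ is a right fibration.

Since $(GF)_b=F_{vb}$, the functor $G$ preserves good objects. By (M2) and (M3), it remains right Quillen after localization.

If $X$ is good, then $X\cong GF$ in $\operatorname{Ho}s\mathcal M$ for some fibrant $F$. Taking fibres gives $F_c\simeq X_c$, so $F$ is good. Thus $G$ restricts to an equivalence between the full subcategories of good objects in the two homotopy categories. By (M2) and (M4), it is a right Quillen equivalence between the localizations.

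### 4.3 The enrichment

It remains to check that both localizations are $\mathcal V'$-model categories. The argument is the same for each.

If $X$ is good and $U\in\mathcal V$, then the cotensor $X^U$ is good. Indeed, it is fibrant and its fibres are $(X_b)^U$. The functor $(-)^U$ preserves complete Segal spaces and equivalences between them.

Let $X\to Y$ be a fibration between good objects, and let $i\colon U\to W$ be a monomorphism in $\mathcal V$. By (M2), $Y^W\to Y^U$ is a fibration in the localized structure, so the target of

$$X^W\longrightarrow X^U\times_{Y^U}Y^W \tag{4}$$

is good. The map (4) is thus an unlocalized fibration between good objects, hence a localized fibration.

If $i$ is a weak equivalence in $\mathcal V'$, then $X^W\to X^U$ and $Y^W\to Y^U$ are equivalences on all fibres, hence trivial fibrations. By two-out-of-three, (4) is then a trivial fibration.

The pushout-product of $i$ with a cofibration is a cofibration, since this holds before localization. By adjunction and (M3), the two preceding paragraphs show that it is trivial whenever either factor is trivial in its localized structure. This is the pushout-product axiom over $\mathcal V'$, and Theorem B follows. ∎
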